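# A short proof of Schneider's solvability criterion for indefinite elliptic problems in $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider proved that, for coefficients behaving like powers at infinity, the equation $-\Delta u-\lambda Vu+hu^{p-1}=0$ has a positive finite-energy solution for some $\lambda>0$ exactly when a weighted Sobolev embedding is compact. We give short proofs of this theorem and of the general existence theorem on which it rests. Necessity follows from one test function and Hölder's inequality, and existence from one minimizing sequence. The argument also removes the restriction $\alpha\ge N-4$ from Schneider's integral criterion.

## 1. The theorems

Throughout, $N\ge3$, $p>2$, $2^*=2N/(N-2)$, and $V,h\in C(\mathbb R^N)$ satisfy $V^+\not\equiv0\not\equiv h^+$. Both functions may change sign. Integrals are over $\mathbb R^N$ unless indicated otherwise. We write $L^r(k)$ for $L^r(\mathbb R^N,k\,dx)$ and $D$ for $D^{1,2}(\mathbb R^N)\subset L^{2^*}$, with norm $\|\nabla v\|_2$. Intersections carry the sum of the norms. Set
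$$E=D\cap L^2(|V|)\cap L^p(|h|).$$

For $\lambda>0$, a *solution* of
$$-\Delta u-\lambda Vu+hu^{p-1}=0\quad\text{in }\mathbb R^N \tag{$P_\lambda$}$$
is a nonzero, nonnegative $u\in E$ satisfying the equation in the sense of distributions. The energy is the $C^1$ functional $I=\frac12Q+\frac1pH$ on $E$, where
$$Q(v)=\int|\nabla v|^2-\lambda\int Vv^2,\qquad H(v)=\int h|v|^p .$$
With the convention $\inf\emptyset=\infty$, put
$$\begin{aligned}
\lambda_1&=\inf\Big\{\|\nabla v\|_2^2:\ v\in D\cap L^2(|V|),\ \int Vv^2=1\Big\},\\
\Lambda&=\inf\Big\{\|\nabla v\|_2^2:\ v\in E,\ \int Vv^2=1,\ H(v)\le0\Big\}.
\end{aligned}$$
These are $\lambda_1(\mathbb R^N,V)$ and $\lambda_1(\mathbb R^N,V,h)$ in [S]. Consider two conditions:

- **(A)** $D$ embeds compactly in $L^p(h^-)$.
- **(B)** $D\cap L^p(h^+)$ embeds compactly in $L^2(V^+)$.

Schneider [S] calls his Theorem 1.1 the "main existence result" and his Theorem 1.8 the "main result". We prove both.

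**Theorem 1** ([S, Theorem 1.1]). *Assume (A) and (B), and let $\lambda_1<\lambda<\Lambda$. Then $(P_\lambda)$ has a positive solution $u\in E\cap C^1(\mathbb R^N)$ which is a local minimizer of $I$ in $E$. If $h\ge0$, it is the only solution.*

We write $f\asymp g$ if $f/g$ lies between two positive constants for all large values of the variable, $|x|$ or $R$.

**Theorem 2** ([S, Theorem 1.8], strengthened). *Assume (A), and suppose that*
$$V(x)\asymp|x|^\alpha,\qquad h(x)\asymp|x|^\beta\qquad\text{with }\alpha>-2,\ \beta\in\mathbb R .$$
*Then $\lambda_1=0$, and the following are equivalent.*

- (i) *Condition (B) holds.*
- (ii) *$\Lambda>0$, and $(P_\lambda)$ has a solution for every $\lambda\in(0,\Lambda)$.*
- (iii) *$(P_\lambda)$ has a solution for some $\lambda>0$.*
- (iv) *$p(N+\alpha)<2(N+\beta)$.*
- (v) *Outside some ball, $h>0$ and $W:=V^+(V^+/h)^{2/(p-2)}$ is integrable.*

## 2. Earlier work and what is new

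Schneider proved Theorem 1 and the equivalence of (i), (ii) and (iii). He proved their equivalence with (v), and hence with (iv), only for $\alpha\ge N-4$. In the model case $V\equiv1$, this restriction means $N\le4$.

The threshold $\Lambda$ goes back to Ouyang [O]. Later existence proofs below this threshold use the Nehari manifold, under other hypotheses. For the Laplacian, [CC, AS] treat $V\in L^{N/2}\cap L^\infty$ and bounded $h$ with a positive limit at infinity. The abstract theorem of [RS] requires the leading quadratic term to control the whole norm, which can fail in $E$. Like [S], it uses one compactness argument to obtain a bound and another to obtain a minimizer. I know of no proof of the equivalence (i)–(iii) in its full generality other than Schneider's.

**The main simplification is in the necessity part of Theorem 2.** In [S], the implications (iii)⇒(i) and (iii)⇒(v) have separate, lengthy proofs. Here a single inequality, (6) below, gives (iii)⇒(iv) for every $\alpha>-2$, and (iv)⇒(v)⇒(i) is elementary. The other steps also become simpler.

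| Step | In [S] | Here |
|---|---|---|
| (iii)⇒(i) | Construction of a semistable solution by Perron's method and approximation, then Vitali's theorem, rescaling of weakly null sequences and an auxiliary weight (2.1, 2.3, 2.5–2.7) | Inequality (6), then Hölder and Rellich |
| (iii)⇒(v) | Subharmonic barriers, the maximum principle and an auxiliary equation, for $\alpha\ge N-4$ (2.1, 2.8–2.10) | The same inequality (6) |
| $\Lambda>0$ | Attainment of the infimum (3.1) | Continuity of the embeddings |
| Existence | A bound by contradiction, a second weak limit, and exclusion of the boundary of the constraint (4.1) | One weak limit |
| Uniqueness | Picone's inequality extended to $E$, with two cases, using $\lambda<\Lambda$ | One identity, valid for every $\lambda$ |

The ingredients are classical. The homogeneous quotient in Section 4 comes from the fibering method [DP]; see also [AS]. Cross-multiplying two equations to prove uniqueness follows [BO, BK]. Testing with $\varphi^2/u$ is Picone's device, which [S] uses for other purposes. Rescaled test functions are standard in nonexistence proofs [MP].

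The behaviour at infinity of solutions of the logistic equation has also been studied by comparison methods [DM, DD]. Wherever a pointwise bound $u^{p-2}\ge cV/h$ is available, it too gives (iii)⇒(v). The proof below needs no such bound and no comparison principle.

No result of [S] is used. Beyond basic analysis, we use the Sobolev and Rellich theorems and the two textbook regularity facts stated next.

## 3. Standard preliminaries

**Regularity.** Let $0\le u\in H^1_{\rm loc}(\mathbb R^N)$.

- **(R1)** If $-\Delta u\le au$ weakly, with $a\in L^s_{\rm loc}$ and $s>N/2$, then $u$ is locally bounded [HL, Theorem 4.1].
- **(R2)** If $\Delta u=cu$ weakly, with $c$ and $u$ locally bounded, then $u\in C^1$, and either $u\equiv0$ or $u>0$ everywhere [LL, Theorem 10.2], [GT, Theorem 8.20].

The following routine consequence is also used in [S]. We include the check because $p$ may be supercritical.

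**Lemma.** *Under (A), every solution is $C^1$ and positive.*

*Proof.* Suppose $h(x_0)<0$ for some $x_0$, and take $0\ne\varphi\in C_c^\infty$. The functions $\varepsilon^{1-N/2}\varphi((x-x_0)/\varepsilon)$ are bounded in $D$ and tend to $0$ a.e. as $\varepsilon\to0$. By (A), they tend to $0$ in $L^p(h^-)$. Their norms there are at least $c\,\varepsilon^{N/p-N/2^*}$, so $p<2^*$.

Thus either $h^-\equiv0$ or $2^*/(p-2)>N/2$. In both cases (R1) applies with $a=\lambda V^++h^-u^{p-2}$. Then (R2) applies with $c=hu^{p-2}-\lambda V$. ∎

In particular, by mollification, the equation may be tested with any function in $C^1_c(\mathbb R^N)$.

**Cutoffs.** Fix $\eta\in C_c^\infty$ with $0\le\eta\le1$ and $\eta=1$ on the unit ball, and let $\eta_R(x)=\eta(x/R)$. For $v\in D$, Hölder's inequality gives
$$\|v\nabla\eta_R\|_2\le\|\nabla\eta\|_N\,\|v\|_{L^{2^*}(|x|\ge R)}\longrightarrow0\qquad(R\to\infty).\tag{1}$$

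## 4. Proof of Theorem 1

### Existence

The cone $\mathcal C=\{v\in E:Q(v)<0\}$ is open in $E$. It is also nonempty. Indeed, since $\lambda>\lambda_1$, some nonnegative $v\in D\cap L^2(|V|)$ has $Q(v)<0$. The functions $\eta_R\min(v,R)$ belong to $E$, and their values of $Q$ tend to $Q(v)$ by (1) and dominated convergence.

If $v\in E\setminus\{0\}$ and $Q(v)\le0$, then $0<\|\nabla v\|_2^2\le\lambda\int Vv^2$. Since $\lambda<\Lambda$, the definition of $\Lambda$ gives
$$v\in E\setminus\{0\},\quad Q(v)\le0\quad\Longrightarrow\quad H(v)>0.\tag{2}$$

Define
$$m=\inf_{v\in\mathcal C}\frac{H(v)}{(-Q(v))^{p/2}}\in[0,\infty).$$
The quotient is unchanged when $v$ is replaced by $t|v|$ with $t>0$. We can therefore take a minimizing sequence with $v_n\ge0$ and $\int V^+v_n^2=1$. Writing $q_n=-Q(v_n)>0$, we have
$$\|\nabla v_n\|_2^2+\lambda\int V^-v_n^2+q_n=\lambda .\tag{3}$$
All three terms are nonnegative, hence bounded. So $H(v_n)=(m+o(1))q_n^{p/2}$ is bounded, and $\int h^-v_n^p$ is bounded by (A). It follows that $(v_n)$ is bounded in $E$.

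Pass to a subsequence such that $q_n\to q\ge0$, and $v_n\to w\ge0$ weakly in $D$ and a.e. By (A) and (B), the convergence is strong in $L^p(h^-)$ and $L^2(V^+)$. Weak lower semicontinuity of the norm and Fatou's lemma, applied to the remaining terms, give
$$w\in E,\qquad\int V^+w^2=1,\qquad Q(w)\le-q\le0,\qquad H(w)\le mq^{p/2}.$$
By (2),
$$0<H(w)\le m\,(-Q(w))^{p/2}.$$
Hence $m>0$, $w\in\mathcal C$, and $w$ attains $m$.

The function $f(s)=\frac mp s^{p/2}-\frac s2$ attains its minimum over $(0,\infty)$ at $s_0=m^{-2/(p-2)}$. Let $u$ be the positive multiple of $w$ with $-Q(u)=s_0$. For every $v\in\mathcal C$,
$$I(v)\ge f(-Q(v))\ge f(s_0)=I(u).$$
Since $\mathcal C$ is open, $u$ is a local minimizer of $I$ in $E$, and so it solves $(P_\lambda)$. By the Lemma, it is $C^1$ and positive.

### Uniqueness

Let $h\ge0$, and let $u,v$ be solutions. By the Lemma we may set
$$X=v\nabla u-u\nabla v,\qquad g=\frac{u-v}{u+v}.$$
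Then $|g|\le1$ and $\nabla g=2X/(u+v)^2$. Test the equation for $u$ with $\eta_Rgv$, test the equation for $v$ with $\eta_Rgu$, and subtract. The terms containing $V$ cancel, leaving
$$\int\eta_R\left[\frac{2|X|^2}{(u+v)^2}+huv\,(u^{p-2}-v^{p-2})\,g\right]=-\int g\,X\cdot\nabla\eta_R.\tag{4}$$
The right side is at most $\|\nabla u\|_2\|v\nabla\eta_R\|_2+\|\nabla v\|_2\|u\nabla\eta_R\|_2$, which tends to $0$ by (1).

Both terms in the bracket are nonnegative, so both vanish identically. The first shows that $g$ is constant. The second shows that $g=0$ wherever $h>0$. Since $h^+\not\equiv0$, we conclude that $u=v$. ∎

## 5. Proof of Theorem 2

Let $A_R=\{R<|x|<2R\}$. Fix $0\ne\varphi\in C_c^\infty(A_1)$ and put $\varphi_R(x)=\varphi(x/R)$. Then
$$\int|\nabla\varphi_R|^2\asymp R^{N-2},\qquad\int V\varphi_R^2\asymp R^{N+\alpha},\qquad H(\varphi_R)\asymp R^{N+\beta}.\tag{5}$$
Since $\alpha>-2$, it follows that $\lambda_1=0$, and that $-Q(\varphi_R)\asymp R^{N+\alpha}$ for each fixed $\lambda>0$.

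**(iii)⇒(iv).** Let $u$ be a solution. By the Lemma, $\varphi_R^2/u\in C_c^1$, and
$$\nabla u\cdot\nabla\frac{\varphi_R^2}{u}=|\nabla\varphi_R|^2-\Big|\nabla\varphi_R-\frac{\varphi_R}u\nabla u\Big|^2\le|\nabla\varphi_R|^2 .$$
Take $R$ so large that $h>0$ on $A_R$. Testing the equation with $\varphi_R^2/u$ and applying Hölder's inequality gives
$$-Q(\varphi_R)\le\int hu^{p-2}\varphi_R^2\le\Big(\int_{A_R}hu^p\Big)^{1-2/p}H(\varphi_R)^{2/p}.\tag{6}$$
Because $u\in L^p(|h|)$, the integral over $A_R$ tends to $0$ as $R\to\infty$. Hence $R^{N+\alpha}=o\big(R^{2(N+\beta)/p}\big)$, which is (iv).

**(iv)⇒(v).** We have $W\asymp|x|^{(p\alpha-2\beta)/(p-2)}$, and (iv) says exactly that this exponent is less than $-N$.

**(v)⇒(i).** For large $R$ and all $v\in D\cap L^p(h^+)$, Hölder's inequality gives
$$\int_{|x|>R}V^+v^2\le\Big(\int_{|x|>R}W\Big)^{1-2/p}\Big(\int h^+|v|^p\Big)^{2/p}.$$
Thus the embedding in (B) is the operator-norm limit of the maps $v\mapsto v\mathbf 1_{\{|x|\le R\}}$. These maps are compact by Rellich's theorem, since $V$ is locally bounded. So their limit is compact.

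**(i)⇒(ii).** If $v\in E$ and $H(v)\le0$, then (A) gives
$$\|v\|_{L^p(h^+)}\le\|v\|_{L^p(h^-)}\le C\|\nabla v\|_2 .$$
By (B), $\int Vv^2\le C'\|\nabla v\|_2^2$, with $C'$ independent of $v$. Hence $\Lambda\ge1/C'>0$. Since $\lambda_1=0$, Theorem 1 gives a solution for every $\lambda\in(0,\Lambda)$.

**(ii)⇒(iii)** is immediate. ∎

## 6. Weights that are not powers

The same proof gives a more general statement, which is not needed above.

**Proposition.** *Assume (A) and $|x|^2V(x)\to\infty$ as $|x|\to\infty$. Suppose there is a constant $K$ such that, for all large $R$ and all $x,y\in\overline{A_R}$,*
$$0<V(x)\le KV(y),\qquad 0<h(x)\le Kh(y).$$
*Then $\lambda_1=0$, and (i), (ii), (iii) and (v) are equivalent.*

*Proof.* Let $V_R$ and $h_R$ be the values of $V$ and $h$ at $(R,0,\dots,0)$. Then (5) holds with $V_R,h_R$ in place of $R^\alpha,R^\beta$. Since $R^2V_R\to\infty$, we get $\lambda_1=0$ and $-Q(\varphi_R)\asymp R^NV_R$.

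If $u$ is a solution, raising (6) to the power $p/(p-2)$ gives, for large $R$,
$$\int_{A_R}W\asymp R^NV_R^{p/(p-2)}h_R^{-2/(p-2)}\le C\int_{A_R}hu^p .$$
Summing over $R=2^k$ for large $k$ proves (iii)⇒(v). The proofs of (v)⇒(i)⇒(ii)⇒(iii) are unchanged. ∎

For example, let $V\equiv1$, and let $h\ge0$ equal $|x|^{N(p-2)/2}(\log|x|)^\gamma$ for large $|x|$. Then $(P_\lambda)$ is solvable for some $\lambda>0$ if and only if $\gamma>(p-2)/2$.
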